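\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\ad{\operatorname{ad}}
\def\Ad{\operatorname{Ad}}
\def\Aut{\operatorname{Aut}}
\def\gr{\operatorname{gr}}
\def\Ghat{\widehat G}
\def\Bhat{\widehat B}
\def\Uhat{\widehat U}
\def\Acal{\mathcal A}
\def\Fcal{\mathcal F}
\def\Gcal{\mathcal G}
\def\Hcal{\mathcal H}
\def\Kcal{\mathcal K}
\def\Mcal{\mathcal M}
\def\Ucal{\mathcal U}
\def\grn{\mathfrak n}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\lam{\lambda}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Abstract simplicity of complete Kac-Moody groups:\\
arbitrary fields, twin root data, and a counterexample}
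\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine simplicity or non-simplicity for several completions of
Kac-Moody groups. The R\'emy-Ronan completion of a Kac-Moody group of
indecomposable indefinite type is shown to be abstractly simple over every
field. For a group generated by an irreducible twin root datum whose root
groups are finite $p$-groups, we prove that the completion is abstractly simple
unless it has an open normal subgroup of index $p$. In contrast, the
Carbone-Garland and Mathieu-Rousseau completions can have infinite non-central
compact normal subgroups when the characteristic exceeds the absolute values of
all entries of the Cartan matrix. This happens over every finite field of
characteristic at least $5$, with all off-diagonal entries equal to $-4$.
Gabber-Kac simplicity therefore fails in the range where it was expected to hold.
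\end{abstract}

\section{Introduction}

Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, where
$I=\{1,\dots,l\}$, and put $M_A=\max_{i\ne j}|a_{ij}|$. Let $G(A)$ be Tits'
minimal simply-connected Kac-Moody group over a field $k$. Three complete groups
are attached to it. The \emph{R\'emy-Ronan completion} $\Ghat(A)$ is the closure
of $G(A)$ in the automorphism group of its positive building, for uniform
convergence on bounded sets \cite{RR}, \cite[6.1]{Ro}. The \emph{Carbone-Garland
completion} $\Ghat^\lam(A)$ comes from the action on the module $V_k^\lam$ with
regular dominant integral highest weight $\lam$ \cite{CG}. The
\emph{Mathieu-Rousseau group} $\Gcal(A)$ is obtained by exponentiating all
positive root spaces, including the imaginary ones \cite{Ro}.

A topological group is \emph{abstractly simple} if it is simple once its
topology is forgotten. Carbone, Ershov and Ritter \cite[Theorem 1.1]{CER} proved
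that $\Ghat(A)$ has this property if $A$ is indecomposable, $k$ is finite of
order greater than $3$, and the $2\times2$ submatrices of $A$ are of finite type.
They also allowed affine submatrices for symmetric $A$ in odd characteristic.
Capdeboscq and R\'emy \cite{CaR} extended the method to characteristic $p>M_A$.
Using contraction groups and a theorem of Caprace, Reid and Willis \cite{CRW},
Marquis \cite[Theorem A]{Ma1} settled the case of all finite fields and all
indecomposable indefinite matrices.

Two directions remain. For fields that are not algebraic over a finite field,
Moody \cite{Mo} and Rousseau \cite[6.19]{Ro} proved simplicity theorems for
$\Gcal(A)$ modulo the kernel of its action on the building. These apply to
$\Ghat(A)$ only when it is known to be a quotient of $\Gcal(A)$, as for
symmetrizable $A$ in characteristic $0$. Secondly, the completion $\Ghat$ is
defined for any group $G$ with a twin root datum, and its topological simplicity
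was studied in that setting by Caprace and R\'emy \cite{CR}. The proof in
\cite{Ma1} uses imaginary root subgroups, which are not available there.
Our first result goes in both directions.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] Let $A$ be indecomposable of indefinite type, and let $k$ be any
field. Then $\Ghat(A)$ is abstractly simple.
\item[(b)] Let $G$ be generated by a twin root datum of irreducible type whose
root groups are finite $p$-groups. Then $\Ghat$ is abstractly simple if and
only if it has no open normal subgroup of index $p$.
\end{enumerate}
\end{theorem}

The condition in (b) holds for the group generated by the root groups of any
almost split Kac-Moody group over a finite field with infinite irreducible Weyl
group (Corollary~\ref{fprs}). For split groups this gives another proof of
Marquis' theorem. Part (b) also applies to exotic twin root data, such as those
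of Bischof \cite{Bi1,Bi2}.

Now let $k$ be finite. There is a continuous surjection
$\Ghat^\lam(A)\to\Ghat(A)$ with compact kernel $K_\lam$, and the size of
$K_\lam$ was left open in \cite[\S2.6]{CER}. The group $\Gcal(A)$ is called
\emph{Gabber-Kac simple} if its positive unipotent subgroup contains no
non-trivial normal subgroup of $\Gcal(A)$. Marquis \cite{Ma2} found rank $2$
counterexamples with $p<M_A$ and expressed the hope that there are none for
$p>M_A$. In that range the three completions would then be one and the same
simple group modulo their centers. We show that this is false.

\begin{theorem}\label{kernel}
Let $k$ be a finite field of order $q$ and characteristic $p>M_A$. Put
$m=\min_{i\neq j}|a_{ij}|$, and assume that
\[
(l-1)(m-3)\ \ge\ q-1 .
\]
Then $\Gcal(A)$ is not Gabber-Kac simple, and $K_\lam$ is infinite and
non-central for every $\lam$. In particular, $\Ghat^\lam(A)$ modulo its center is
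not topologically simple.
\end{theorem}

For instance, one may take any finite field of characteristic at least $5$, any
$l\ge q$, and $a_{ij}=-4$ for all $i\ne j$. Thus no lower bound on $p$ in terms
of $M_A$ implies Gabber-Kac simplicity. In rank $3$ one may take $k=\F_p$ with
$p\ge7$ and $a_{ij}=1-p$.

\begin{remark}
Theorem~\ref{kernel} is not a classification. We suspect that $K_\lam$ is
infinite for every indecomposable indefinite $A$ and every finite field, but we
cannot prove this. We also do not treat twin root data whose root groups involve
several primes.
\end{remark}

Here is an outline of the proofs. As in \cite{CER}, we combine Tits' lemma on
normal subgroups with an expression for the elements of the unipotent subgroup
$\Uhat$ as bounded products of commutators. In \cite{CER} that expression comes
from finite generation of $\Uhat$. In Section~3 we obtain one without finite
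generation, by computing Fourier coefficients in the manner of Frobenius'
commutator formula. Section~4 deals with infinite fields. In Section~5 we prove
Theorem~\ref{kernel} by correcting an element on one Bruhat cell after another
until it fixes the whole building. Each correction is a commutator of at least
$l-1$ elements, and its effect on the cell is a product of as many polynomials.
For large $l$ these products span all functions on the cell. The polynomials are
constructed in Section~6.

\medskip
\noindent\textbf{Conventions.} We write $[a,b]=aba^{-1}b^{-1}$ and
$[g_1,\dots,g_r]=[g_1,[g_2,\dots,g_r]]$, and likewise for Lie brackets.
Commutator subgroups are abstract, not closed. Representations and characters of
profinite groups are complex and continuous.

\section{Kac-Moody groups and their completions}

\subsection{Twin root data}

Let $(W,S)$ be a Coxeter system with $S$ finite, root system $\Phi$ and simple
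roots $\alpha_s$. The \emph{roots of a reduced word} $w=s_1\cdots s_n$ are
$\beta_b=s_1\cdots s_{b-1}\alpha_{s_b}$ for $1\le b\le n$. They are the positive
roots that $w^{-1}$ makes negative. Every element of $\Phi^+$ is the last root
of some reduced word.

Let $G$ be generated by a twin root datum, or RGD system,
$\{U_\alpha\}_{\alpha\in\Phi}$. Put $U=\la U_\alpha\mid\alpha\in\Phi^+\ra$,
$H=\bigcap_\alpha N_G(U_\alpha)$ and $L_s=\la U_{\alpha_s},U_{-\alpha_s}\ra$.
We use the following standard facts \cite[Chapter 8]{AB}.
\begin{enumerate}
\item[(T1)] There is $\tilde s\in L_s$ with
$\tilde sU_\alpha\tilde s^{-1}=U_{s\alpha}$ for all $\alpha$. Each non-trivial
element of $U_{-\alpha_s}$ has the form $x\mu x'$, where $x,x'\in U_{\alpha_s}$
and $\mu$ permutes the root groups as $\tilde s$ does.
\item[(T2)] If $\beta_1,\dots,\beta_n$ are the roots of a reduced word and
$n\ge2$, then
$[U_{\beta_1},U_{\beta_n}]\subseteq\la U_{\beta_b}\mid 1<b<n\ra$.
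\item[(T3)] $U=U_{\alpha_s}\ltimes U^s$, where $U^s$ contains the other positive
root groups and is normalized by $L_s$.
\item[(T4)] $G$ acts strongly transitively on a thick building $X$, and $HU$ is
the stabilizer of a chamber $C$. The group $U^s$ fixes the $s$-panel of $C$
pointwise. On this panel $U_{\alpha_s}$ (resp.\ $U_{-\alpha_s}$) fixes $C$
(resp.\ $\tilde sC$) and is simply transitive on the other chambers.
\end{enumerate}
The pointwise stabilizers of balls around $C$ form a base at the identity of
$\Aut(X)$. Let $\Ghat$, $\Bhat$, $\Uhat$ be the closures of the images of $G$,
$HU$, $U$. Then $\Bhat$ is the stabilizer of $C$ in $\Ghat$, and it normalizes
$\Uhat$. The next lemma is well known.

\begin{lemma}\label{tits}
\begin{enumerate}
\item[(a)] $\Uhat$ is open in $\Ghat$.
\item[(b)] If the root groups are finite $p$-groups, then $\Uhat$ is a pro-$p$
group.
\item[(c)] If $(W,S)$ is irreducible and $N\ne1$ is normal in $\Ghat$, then
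$\Ghat=N\Uhat$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $hu\in HU$ fixes all chambers adjacent to $C$. Since $h$ fixes
each $\tilde sC$, we have $u\in U^s$ for all $s$. So $h$ fixes the panels of $C$
pointwise, centralizes every $L_s$, and acts trivially on $X$. Hence $\Uhat$
contains the pointwise stabilizer in $\Ghat$ of the ball of radius $1$.

(b) Let $p^e$ annihilate the root groups, and let $u\in U$. By (T3), $u^{p^e}$
lies in $gUg^{-1}$ whenever $gC$ is adjacent to $C$. By induction $u^{p^{en}}$
fixes the ball of radius $n$, which is finite.

(c) By Tits' lemma \cite[IV.2.7, Lemma 2]{B}, either $N\subseteq\Bhat$ or
$N\Bhat=\Ghat$. In the first case $N$ would act trivially on $X$. So $N\Uhat$ is
normal in $\Ghat$. It is open and contains all root groups, so it equals $\Ghat$.
\end{proof}

\subsection{The Mathieu-Rousseau group}

The group $G(A)$ is generated by a twin root datum
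$U_\alpha=\{\chi_\alpha(c)\mid c\in k\}$ indexed by the real roots. We write
$s_i$, $\chi_i$, $L_i$ for the objects attached to $\alpha_i$, and $e_i,f_i$ for
the Chevalley generators. Our convention is $\la\alpha_j,\alpha_i^\vee\ra=a_{ij}$.
Let $\Delta^+$ be the set of all positive roots.

Let $\Acal=\bigoplus_\beta\Acal_\beta$ be the subring of the enveloping algebra
of $\grn^+$ generated by the divided powers $e_i^{(n)}$, and put
$\grn=(\grn^+\cap\Acal)\otimes k$. The graded dual of $\Acal$ is the coordinate
ring of a group scheme $\mathfrak U$. Its group of points $\Ucal=\mathfrak U(k)$
consists of units of $\prod_\beta\Acal_\beta\otimes k$ and contains $U$. We need
the following results of Rousseau \cite[\S\S2, 3, 6.3]{Ro}; see also
\cite[\S2.2]{Ma1}.
\begin{enumerate}
\item[(M1)] For $\xi\in\grn^+\cap\Acal_\beta$ and $c\in k$ there is a twisted
exponential $[\exp](c\xi)=\sum_{b\ge0}c^b\xi^{[b]}$, where $\xi^{[0]}=1$,
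$\xi^{[1]}=\xi$ and $\xi^{[b]}\in\Acal_{b\beta}$. A closed set
$\Psi\subseteq\Delta^+$ defines a closed subgroup $\Ucal_\Psi$, which contains
these elements for $\beta\in\Psi$. Each element of $\Ucal_\Psi$ is uniquely a
product $\prod[\exp](c_\xi\xi)$, in any fixed order, over a homogeneous
$\Z$-basis of the root spaces in $\Psi$. If $\Psi$ is an ideal of a closed set
$\Psi'$, then $\Ucal_\Psi$ is normal in $\Ucal_{\Psi'}$.
\item[(M2)] Let $d$ be a linear form taking positive integer values on the simple
roots, and put $\Ucal(r)=\Ucal_{\{d\ge r\}}$. These groups form a central series
whose graded Lie ring is $\grn=\bigoplus_r\grn_r$, and
$\Ucal=\varprojlim\Ucal/\Ucal(r)$. The class of $g\in\Ucal(r)$ is the term of
degree $r$ in $g-1$.
\item[(M3)] The Hausdorff topological group $\Gcal=\Gcal(A)$ contains $G(A)$ and
has $\Ucal$ as an open subgroup. It acts on $X$, the stabilizer of $C$ is
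$H\Ucal$, and every ball is fixed by some $\Ucal(r)$. We have
$\Ucal=U_{\alpha_i}\ltimes\Ucal^i$, where
$\Ucal^i=\Ucal_{\Delta^+\setminus\{\alpha_i\}}$ is normalized by $L_i$. Let
$\tilde w$ be the product of the $\tilde s_i$ along a reduced word for $w$. If
$w\Psi\subseteq\Delta^+$, then
$\tilde w\,\Ucal_\Psi\tilde w^{-1}=\Ucal_{w\Psi}$. Conjugation by $\tilde w$ and
by $H$ is computed term by term from the adjoint action.
\item[(M4)] Let $k$ be finite of characteristic $p>M_A$. Then the $e_i$ generate
the Lie algebra $\grn$, so the simple root groups generate a dense subgroup of
$\Ucal$ (see \cite[6.11]{Ro} and its proof, and \cite{CaR,Ma2}). The action of
$\Ucal$ on $V_k^\lam$ gives a continuous homomorphism $\Ucal\to\Ghat^\lam(A)$,
compatible with the actions on $X$.
\end{enumerate}

\section{Simplicity: finite root groups}

In this section $G$ is as in Theorem~\ref{main}(b). Put $P=\Uhat$, and let $P_s$
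be the closure of the image of $U^s$. Then $P=U_{\alpha_s}\ltimes P_s$, and $L_s$
normalizes $P_s$. Let $\Sigma=\bigcup_{s\in S}U_{\alpha_s}$, and fix orders on
the finite sets $S$ and $\Sigma$.

\begin{proposition}\label{width}
Choose $a_s\in P\tilde s$ for each $s\in S$, and $b_x\in x[P,P]$ for each
$x\in\Sigma$. Then every element of $P$ can be written as
\begin{equation}\label{product}
\prod_{s\in S}[a_s,y_s]\ \prod_{x\in\Sigma}[b_x,z_x]\ \prod_{s\in S}b_{x_s}
\qquad\text{with } y_s\in P_s,\ z_x\in P,\ x_s\in U_{\alpha_s}.
\end{equation}
\end{proposition}

We deduce the theorem first.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
The group $\Ghat$ is non-abelian by (T4), so the condition is necessary. Assume
that it holds, and apply Proposition~\ref{width} with $a_s=\tilde s$ and $b_x=x$.
It shows that finitely many translates of a compact subset of $[\Ghat,\Ghat]$
cover $P$. Hence $[\Ghat,\Ghat]$ is open. By Lemma~\ref{tits}, the
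abelianization of $\Ghat$ is a finite $p$-group, so it is trivial.

Let $N\neq1$ be normal in $\Ghat$. Then $\Ghat=NP$, and
$P/(P\cap N)\cong\Ghat/N$ is perfect. Thus $P=(P\cap N)[P,P]$, and all the
elements $a_s$ and $b_x$ can be chosen in $N$. Proposition~\ref{width} gives
$P\subseteq N$, so $N=\Ghat$.
\end{proof}

The proof of Proposition~\ref{width} rests on two lemmas. For an irreducible
character $\theta$ of $P$, let $\Lambda(\theta)$ be the group of linear
characters $\psi$ with $\theta\psi=\theta$.

\begin{lemma}\label{clifford}
Let $Q$ be a closed normal subgroup of $P$. If $\theta|_Q$ is reducible, then
some non-trivial $\psi\in\Lambda(\theta)$ is trivial on $Q$.
\end{lemma}

\begin{proof}
Let $V$ afford $\theta$. By Clifford's theorem, $\theta|_Q$ is $e$ times a sum of
$t$ distinct conjugate irreducible characters. As $et$ divides $\theta(1)$, the
dimension $e^2t>1$ of $\operatorname{End}_Q(V)$ is a power of $p$. This
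$P/Q$-module contains the trivial character once, and its non-linear constituents
have degree divisible by $p$. So it contains a non-trivial linear character
$\psi$, and then $\theta\psi=\theta$.
\end{proof}

\begin{lemma}\label{descent}
Suppose that every element of $\Lambda(\theta)$ is trivial on $\Sigma$, and that
$\theta|_{P_s}$ is irreducible and $\tilde s$-invariant for every $s$. Then
$\theta$ is linear.
\end{lemma}

\begin{proof}
Otherwise $\Lambda(\theta)\ne1$, by Lemma~\ref{clifford} with $Q=1$. Choose
$\psi\in\Lambda(\theta)$, a reduced word $s_1\cdots s_n$ with roots
$\beta_1,\dots,\beta_n$, and $u\in U_{\beta_n}$ such that $\psi(u)\neq1$ and $n$
is as small as possible. Then $n\ge2$. Put $s=s_1$ and define
\[
\psi'(y)=\prod_{x\in U_{\alpha_s}}\psi(\tilde sxyx^{-1}\tilde s^{-1})
\qquad(y\in P_s).
\]
Multiplication by each factor fixes $\theta|_{P_s}$, so $\theta\psi'=\theta$ on
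$P_s$. Since $\psi'$ is $U_{\alpha_s}$-invariant, it extends to a linear
character of $P=U_{\alpha_s}\ltimes P_s$. Now $\theta\psi'$ and $\theta$ have the
same irreducible restriction to $P_s$. By Schur's lemma they differ by a linear
character of $P/P_s$. We may therefore choose the extension so that
$\psi'\in\Lambda(\theta)$.

For $y=\tilde s^{-1}u\tilde s\in U_{s\beta_n}$ we have
\[
\psi'(y)=\prod_{v\in U_{-\alpha_s}}\psi(vuv^{-1}).
\]
If $v\ne1$, write $v=x\mu x'$ as in (T1). By (T2),
$\mu x'u(\mu x')^{-1}$ lies in $\la U_{s\beta_2},\dots,U_{s\beta_n}\ra$. The roots
occurring here are those of $s_2\cdots s_n$, so $\psi$ is trivial on this group
by the minimality of $n$. Hence $\psi(vuv^{-1})=1$. It follows that
$\psi'(y)=\psi(u)\ne1$, which contradicts the minimality of $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{width}]
Let the variables in \eqref{product} be independent and Haar distributed, and let
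$\nu$ be the distribution of the product. We show that $\nu$ is the Haar measure
of $P$. This is enough, because the set of values of \eqref{product} is compact.

Let $\rho$ be an irreducible representation with character $\theta$ such that
$\int\rho\,d\nu\ne0$. We must show that $\rho$ is trivial. The integral is the
product of the operators
\begin{gather*}
A_s=\int_{P_s}\rho(a_sya_s^{-1})\rho(y)^{-1}dy,\qquad
B_x=\int_P\rho([b_x,z])\,dz=\frac{\overline{\theta(b_x)}}{\theta(1)}\rho(b_x),\\
C_s=\frac1{|U_{\alpha_s}|}\sum_{x\in U_{\alpha_s}}\rho(b_x),
\end{gather*}
so none of them is zero. Since $\theta(b_x)\ne0$, each $\psi\in\Lambda(\theta)$
satisfies $\psi(x)=\psi(b_x)=1$ for $x\in\Sigma$. Lemma~\ref{clifford} then shows
that $\theta|_{P_s}$ is irreducible. The operator $A_s$ intertwines $\rho|_{P_s}$
with its conjugate by $a_s$. So $\theta|_{P_s}$ is invariant under $a_s$, and
hence under $\tilde s$. By Lemma~\ref{descent}, $\theta$ is linear.

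Now $C_s\ne0$ means that $\theta$ is trivial on $U_{\alpha_s}$. By
$\tilde s$-invariance and induction on length, $\theta$ is trivial on $U_\beta$
whenever $\beta$ is the last root of a reduced word. These groups generate $P$
topologically, so $\theta=1$.
\end{proof}

\begin{corollary}\label{fprs}
Let $G$ be as in Theorem~\ref{main}(b), with $W$ infinite. Suppose that each ball
of $X$ is fixed pointwise by all but finitely many positive root groups. Then
$\Ghat$ is abstractly simple.
\end{corollary}

\begin{proof}
Each $W$-orbit of roots spans the geometric representation of $W$
\cite[V.4.7]{B}, which is faithful. So each orbit is infinite, and it contains
infinitely many positive roots. An open normal subgroup of $\Ghat$ therefore
contains all root groups and equals $\Ghat$.
\end{proof}

The hypothesis is condition (FPRS) of Caprace and R\'emy, who verified it for
almost split Kac-Moody groups \cite[\S2.1]{CR}. For $G(A)$ it follows from (M3).
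In particular Theorem~\ref{main}(a) holds for finite $k$.

\section{Simplicity: infinite fields}

Let $A$ be indecomposable of indefinite type, let $k$ be infinite, and let
$N\ne1$ be a normal subgroup of $\Ghat=\Ghat(A)$. By Lemma~\ref{tits}(c), it
suffices to show that $\Uhat\subseteq N$.

We apply \cite[Theorem 4.3]{Kac} to $A$ and to its transpose. It shows that each
$\beta\in\Delta^+$ satisfies $\la\beta,\alpha_i^\vee\ra<0$ for some $i$, and that
some $h\in\sum\Z\alpha_i^\vee$ is positive on all simple roots. In this section
we use the filtration (M2) with $d=\la\cdot,h\ra$. For $c\in k^*$, the element
$c^h\in H$ acts on $\grn_r$ as the scalar $c^r$.

Let $k_r$ be the subring of $k$ generated by the $r$th powers. It is a field,
since $c^{-1}=c^{r-1}(c^{-1})^r$. If a subgroup $V\subseteq\Ucal$ is normalized
by $H$, then the image $\gr_rV$ of $V\cap\Ucal(r)$ in $\grn_r$ is a
$k_r$-subspace. Let $\Fcal_n$ be the pointwise stabilizer in $\Ucal$ of the ball
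of radius $n$ around $C$. Then
\[
\Uhat=\varprojlim U/(U\cap\Fcal_n).
\]

\emph{Case 1: $k^*$ has an element $t$ of infinite order.} As in the work of Moody
and Rousseau, we use the torus. Choose $a\in N\cap\Uhat t^h$. The group
$U/(U\cap\Fcal_n)$ has a finite central series with factors
$\gr_rU/\gr_r(U\cap\Fcal_n)$. The map $y\mapsto[a,y]$ induces multiplication by
$t^r-1\in k_r^*$ on the $r$th factor. Also $[a,yz]=[a,y][a,z]$ for central $z$.
By induction on the length of the series, $y\mapsto[a,y]$ is a bijection of
$U/(U\cap\Fcal_n)$. It is therefore a bijection of $\Uhat$, and
$\Uhat\subseteq N$.

\medskip
\emph{Case 2: $k$ is algebraic over $\F_p$.} A sufficiently large finite field is
generated by its $r$th powers, so $k_r=k$ for all $r$. There are three steps.

\emph{Step 1: $U$ is dense in $\Ucal$.} Fix $r$. By (M1), the algebraic group
$\mathfrak H=\mathfrak U/\mathfrak U(r)$ over $\F_p$ is an affine space, say of
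dimension $e$. A regular function on $\mathfrak H$ is a linear form on
$\Acal\otimes\bar k$. If it vanishes on all products
$\chi_{i_1}(c_1)\cdots\chi_{i_n}(c_n)$ over $\bar k$, then it vanishes on all
monomials in the divided powers, so it is zero. Thus the simple root subgroups
generate $\mathfrak H$, and one of the product maps $\mathbb A^n\to\mathfrak H$
is dominant \cite[Proposition 2.2]{Bo}.

Outside a hypersurface of $\mathbb A^n$, the fibers of this map have dimension
$n-e$ and bounded degree. So there is $\varepsilon>0$ such that, for every large
finite subfield $\F_Q$ of $k$, the image of $U$ contains at least
$\varepsilon Q^e$ points of $\mathfrak H(\F_Q)$. If $\gr_jU$ were a proper
$k$-subspace of $\grn_j$ for some $j<r$, it would contain at most $Q^{e-1}$ such
points. Hence $\gr_jU=\grn_j$ for all $j$. In particular $\Ucal$ maps into
$\Uhat$.

\emph{Step 2: $\Ucal$ maps onto $\Uhat$.} Let $g\in\Uhat$. The elements of
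$\Ucal$ that agree with $g$ on the ball of radius $n$ form a coset $E_n$ of
$\Fcal_n$. The $\gr_j\Fcal_n$ are $k$-subspaces of finite-dimensional spaces. So
for fixed $r$, the images of the $E_n$ in $\Ucal/\Ucal(r)$ stabilize as $n$
grows. The stable images form an inverse sequence of non-empty sets with
surjective maps. An element of its limit lies in $E_n\Ucal(r)$ for all $n$ and
$r$. By (M3) it lies in every $E_n$, so it acts as $g$.

\emph{Step 3: conclusion.} As in \cite{Ma1}, we use the Weyl group to push root
subgroups down the filtration. By Step 2, there are $a_i\in\Ucal\tilde s_i$
whose images lie in $N$. We claim that every $g\in\Ucal$ has the form
$\prod_{i\in I}[a_i,y_i]$ with $y_i\in\Ucal^i$.

Suppose that this holds modulo $\Ucal(r)$. The discrepancy in $\grn_r$ is a sum
of terms $c\xi$, where $\xi$ is a basis vector of some degree $\beta$. Choose $i$
with $\la\beta,\alpha_i^\vee\ra<0$, and put $y=[\exp](-c\xi)\in\Ucal^i$. Since
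$d(s_i\beta)>r$, we have $a_iya_i^{-1}\in\Ucal(r+1)$. Replacing $y_i$ by $y_iy$
therefore changes the product by $c\xi$ modulo $\Ucal(r+1)$. These corrections
converge, which proves the claim. By Step 2, $\Uhat\subseteq N$. This completes
the proof of Theorem~\ref{main}(a). \qed

\section{The kernel $K_\lam$: reduction to interpolation}

From now on $A$ and $k$ are as in Theorem~\ref{kernel}, and $\Ucal(r)$ is the
filtration by height. Put $m_{ij}=-a_{ij}$. The hypotheses give $4\le m_{ij}<p$
for $i\ne j$. They also give $l\ge3$, since $q-1\ge m$.

The group $W$ is the free product of the groups $\la s_i\ra$, so each element has
a unique reduced word. We write $v\ge u$ if the word of $u$ is a subsequence of
the word of $v$. Let $\delta(D)\in W$ be the Weyl distance from $C$ to a chamber
$D$. For a reduced word $w=s_{i_1}\cdots s_{i_n}$ and $x\in k^n$, put
\[
g_w(x)=\chi_{i_1}(x_1)\tilde s_{i_1}\cdots\chi_{i_n}(x_n)\tilde s_{i_n}.
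\]
Then $x\mapsto g_w(x)C$ is a bijection from $k^n$ onto the cell
$\{D\mid\delta(D)=w\}$.

Let $n_j(\beta)$ be the coefficient of $\alpha_j$ in $\beta$. For $J\subseteq I$,
let $\Delta_J^+$ be the set of positive roots supported on $J$, and put
$\Ucal_J=\Ucal_{\Delta_J^+}$. The subgroup
\[
R_j=\Ucal_{\{\beta\,\mid\, n_j(\beta)\ge1\}}
\]
is normalized by $H\Ucal$ and by $L_i$ for $i\ne j$, and
$\Ucal=\Ucal_{I\setminus\{j\}}\ltimes R_j$. For $D=gC$, put
\[
R_j(D)=gR_jg^{-1},\qquad R(D)=\bigcap_{j\in I}R_j(D).
\]
These are normal subgroups of $g\,\Ucal g^{-1}$, so they fix $D$. If $D$ and $D'$
are $i$-adjacent, then $R_j(D)=R_j(D')$ for all $j\ne i$.

\begin{definition}
If $v\in W$ ends in $s_j$, let
\[
\Kcal(v)=\{y\in\Ucal\mid y\in R_j(D)\text{ whenever }\delta(D)\not\ge v\}.
\]
Put $\Kcal(1)=\Ucal$. These subgroups are normal in $\Ucal$.
\end{definition}

Let $w$ have length $n$ and not end in $s_j$, and let $y\in\Kcal(ws_j)$. Then
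$g_w(x)^{-1}yg_w(x)\in R_j$, so there is a function $F_y\colon k^n\to k$ with
\begin{equation}\label{function}
g_w(x)^{-1}y\,g_w(x)\equiv\chi_j(F_y(x))\pmod{\Ucal(2)}.
\end{equation}
The map $y\mapsto F_y$ is a homomorphism. Hence
\[
\Mcal(w,j)=\{F_y\mid y\in\Kcal(w)\cap\Kcal(ws_j)\}
\]
is a vector space over $\F_p$. The following result is proved in Section~6.

\begin{proposition}\label{mult}
$\Mcal(w,j)$ contains every polynomial over $k$ of degree at most $m-3$ in each
variable.
\end{proposition}

\begin{proposition}\label{correct}
For every $g\in R(C)$ there is $z\in g\,\Ucal(2l-2)$ which lies in $R(D)$ for all
chambers $D$.
\end{proposition}

\begin{proof}
Let $w=w's_i$ be reduced, and put $J=I\setminus\{i\}$ and
\[
\Hcal_w=\Ucal(2l-2)\cap\bigcap_{\delta(D)\not\ge w}R(D).
\]
Suppose that $g\in\Ucal$ lies in $R(D)$ whenever $\delta(D)=w'$. We claim that,
for some $h\in\Hcal_w$, the element $gh$ lies in $R(D)$ whenever $\delta(D)=w$.

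Let $h\in\Hcal_w$. Each chamber in the cell of $w$ is $i$-adjacent to one in the
cell of $w'$. So $g_w(x)^{-1}gh\,g_w(x)$ lies in $\bigcap_{j\in J}R_j$. Let
$\varepsilon_h(x)$ be its projection to $\Ucal_J$ along $R_i$. We need
$\varepsilon_h(x)=1$ for all $x$. By (M1), $\varepsilon_h(x)$ involves only roots
whose support is exactly $J$. In particular $\varepsilon_h(x)\in\Ucal(l-1)$.

Assume that $\varepsilon_h(x)\in\Ucal(r)$ for all $x$, where $r\ge l-1$. By (M4),
the class of $\varepsilon_h(x)^{-1}$ in $\grn_r$ is a sum of terms
\[
F(x)\,[e_{j_1},\dots,e_{j_r}],\qquad\{j_1,\dots,j_r\}=J,
\]
where $F$ is a scalar multiple of a monomial with exponents at most $q-1$. Since
$q-1\le r(m-3)$, Proposition~\ref{mult} lets us write $F=F_{y_1}\cdots F_{y_r}$
with $y_a\in\Kcal(w)\cap\Kcal(ws_{j_a})$. Put $h'=[y_1,\dots,y_r]$.

If $\delta(D)\not\ge w$, then $y_a\in R_i(D)\cap R_{j_a}(D)$. The indices $j_a$
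exhaust $J$, so $h'\in R(D)$. Taking $D=C$ shows that $y_a\in\Ucal(2)$. Thus
$h'\in\Hcal_w\cap\Ucal(2r)$. By \eqref{function}, the element
$g_w(x)^{-1}h'g_w(x)$ lies in $\Ucal(r)$ and has class
$F(x)[e_{j_1},\dots,e_{j_r}]$. Multiplying $h$ by one such commutator for each
term, we achieve $\varepsilon_h(x)\in\Ucal(r+1)$ for all $x$. The process
converges in the closed group $\Hcal_w$, and the claim follows.

Now list $W\setminus\{1\}$ in order of non-decreasing length, and apply the claim
to each element in turn. An element $v$ treated before $w$ satisfies
$v\not\ge w$, so the conditions already obtained are preserved. Hence every
finite set of the closed conditions $z\in R(D)$ can be met in $g\,\Ucal(2l-2)$.
This coset is compact, so all of them can be met.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kernel}]
Apply Proposition~\ref{correct} to $g=[\chi_1(1),\dots,\chi_l(1)]\in R(C)$. The
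resulting element $z$ acts trivially on $X$. Since $2l-2>l$, it lies in
$\Ucal(l)$ and has class $[e_1,\dots,e_l]$. So $[\chi_2(1),z]\in\Ucal(l+1)$ has
class
\[
\eta=[e_2,e_1,e_2,\dots,e_l].
\]
Applying $\ad f_l,\dots,\ad f_3$ to $\eta$ in this order, and then $(\ad f_2)^2$,
gives
\[
\pm\,2m_{21}(m_{21}-1)\prod_{r=3}^{l}m_{r,r-1}\cdot e_1 .
\]
The scalar is non-zero in $k$. Moreover $e_1$ acts non-trivially on $V_k^\lam$:
it sends $f_1^{(n)}v_\lam$ to $\pm f_1^{(n-1)}v_\lam\neq0$, where $v_\lam$ is the
highest weight vector and $n=\la\lam,\alpha_1^\vee\ra$. Hence $\eta$ is non-zero
on some weight vector, and $[\chi_2(1),z]$ moves that vector.

Thus $z$ is a non-trivial element of $\bigcap_{g\in\Gcal}g\,\Ucal g^{-1}$, and
its image is a non-central element of $\Ghat^\lam(A)$ lying in $K_\lam$. If
$K_\lam$ were finite, its centralizer would be an open normal subgroup. As in
Corollary~\ref{fprs}, it would contain all root groups, so $K_\lam$ would be
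central. Finally, the image of $K_\lam$ modulo the center is a non-trivial
compact normal subgroup. It is proper because $\Ghat(A)$ is non-abelian.
\end{proof}

\section{Interpolation on Bruhat cells}

We obtain all the required polynomials from powers of the last coordinate.

\begin{lemma}\label{seed}
Let $w$ have length $n\ge1$ and end in $s_i$, and let $j\ne i$. Then
$x_n^e\in\Mcal(w,j)$ for $1\le e\le m-2$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{mult}]
We use induction on $n$. If $\delta(D)\not\ge s_j$, then $R_j(D)=R_j$. So
$\chi_j(c)\in\Kcal(s_j)$, and $\Mcal(1,j)=k$.

Let $w=w's_i$ be reduced, and write $x=(x',x_n)$. An element $g\in\Kcal(w's_i)$
has a function $F_g(x')$. Since $\Ucal(2)\subseteq\Ucal^i$ and $L_i$ normalizes
$\Ucal^i$, formula \eqref{function} gives
\[
g\,g_w(x',x_n)\in g_w\bigl(x',x_n+F_g(x')\bigr)\,\Ucal .
\]
For $y\in\Kcal(w)\cap\Kcal(ws_j)$ it follows that
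$F_{g^{-1}yg}(x',x_n)=F_y(x',x_n+F_g(x'))$.

By Lemma~\ref{seed}, $\Mcal(w,j)$ therefore contains $(x_n+cF)^e$ for all
$F\in\Mcal(w',i)$, $c\in\F_p$ and $1\le e\le m-2$. As $e<p$, it contains the
coefficient of $c$, namely $e\,x_n^{e-1}F$. The proposition follows.
\end{proof}

\subsection{Reduction to the rank 2 case}

Part (b) of the next lemma is a case of Morita's commutation relations \cite{Mor}.

\begin{lemma}\label{roots}
Let $s_{t_1}\cdots s_{t_r}$ be reduced, with roots $\beta_1,\dots,\beta_r$.
\begin{enumerate}
\item[(a)] $n_{t_r}(\beta_r)\ge1$.
\item[(b)] $U_{-\beta_1}$ and $U_{-\beta_r}$ commute.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n_{t'}(\gamma)$ be a largest coefficient of a positive root $\gamma$, and let
$t\ne t'$. Then
\[
-\la\gamma,\alpha_t^\vee\ra\ge4n_{t'}(\gamma)-2n_t(\gamma)\ge2n_{t'}(\gamma).
\]
So $s_t$ increases the coefficient $n_t$ and makes it the largest, and
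$\la s_t\gamma,\alpha_t^\vee\ra\ge2$. Starting from $\alpha_{t_r}$, we get (a)
and $\la\beta_r,\beta_1^\vee\ra\ge2$. The same argument for segments of the word
and their reverses gives $\la\beta_a,\beta_b^\vee\ra\ge2$ for all $a,b$.

A root $c\beta_1+c'\beta_r$ with $c,c'\ge1$ is made negative by
$(s_{t_1}\cdots s_{t_r})^{-1}$, so it equals some $\beta_b$. Then
$2=\la\beta_b,\beta_b^\vee\ra\ge4$, which is absurd. The commutation relation for
the prenilpotent pair $\{-\beta_1,-\beta_r\}$ is therefore trivial.
\end{proof}

Fix $J\subseteq I$. Let $y\in\Ucal_J$, let $u\in W$ not end in a letter from $J$,
and put $y_u=\tilde uy\tilde u^{-1}$. Call $t\in I$ \emph{inner} for $u$ if $u$
begins with $s_t$, or if $u=1$ and $t\in J$.

\begin{lemma}\label{transport}
\begin{enumerate}
\item[(a)] If $u$ begins with $s_t$, then $y_u$ commutes with $U_{\alpha_t}$. If
$t$ is not inner, then $y_u$ commutes with $U_{-\alpha_t}$.
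\item[(b)] Let $v\in W_J$ end in $s_j$. Suppose that $y\in R_j(D)$ for all $D$
with $\delta(D)\in W_J$ and $\delta(D)\not\ge v$. Then $y_u\in\Kcal(uv)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each assertion says that $y$ commutes with $U_{-\gamma}$, where $\gamma$ is
the last root of a reduced word beginning with a letter outside $J$. The word is
$u^{-1}$ in the first case and $u^{-1}s_t$ in the second. Prefix it by $s_j$ with
$j\in J$, apply Lemma~\ref{roots}(b), and conjugate by $\tilde s_j$. This shows
that $U_{\alpha_j}$ commutes with $U_{-\gamma}$. By (M2) and (M4), the groups
$U_{\alpha_j}$ with $j\in J$ generate $\Ucal_J$ topologically.

(b) Let $\delta(D)\not\ge uv$. We prove that $y_u\in R_j(D)$ by induction on the
length of $\delta(D)$, for all $y,u,v$ at once. First let $D=C$. We have
$y\in\Ucal_J\cap R_j$. The roots $u\alpha_{j'}$ with $j'\in J$ are positive, and
$n_j(u\alpha_j)\ge1$ by Lemma~\ref{roots}(a). So $y_u\in R_j$ by (M3).

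Now let $\delta(D)=s_tw$ be reduced. Choose $g\in L_t$ such that $gC$ follows $C$
on the minimal gallery to $D$. Then $D=gD'$ with $\delta(D')=w$, and we need
$g^{-1}y_ug\in R_j(D')$.

\emph{Case 1: $u=s_tu'$ is reduced.} Take $g=\chi_t(c)\tilde s_t$. Then
$g^{-1}y_ug=y_{u'}$ by (a), and $w\not\ge u'v$. The induction hypothesis applies.

\emph{Case 2: $t$ is not inner.} By (T4), we may take $g\in U_{-\alpha_t}$ or
$g=\tilde s_t^{-1}$. Then $g^{-1}y_ug$ is $y_u$ or $y_{s_tu}$. We have
$w\not\ge uv$, and hence $w\not\ge s_tuv$. The induction hypothesis applies again.

\emph{Case 3: $u=1$ and $t\in J$.} Here $v\ne s_t$, so $y$ fixes $gC$. Thus $y$
lies in $\Ucal_J\cap\Ucal^t$, which is normalized by $L_t$, and
$y'=g^{-1}yg\in\Ucal_J$. Let $v'$ be $v$ with its initial letter $s_t$ removed,
if it has one. Then $v'$ ends in $s_j$, and $w\not\ge v'$. For every chamber $E$
we have $\delta(gE)\in\{\delta(E),s_t\delta(E)\}$, so $\delta(E)\not\ge v'$
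implies $\delta(gE)\not\ge v$. Hence $y'$ and $v'$ satisfy the hypothesis of (b),
and $y'\in R_j(D')$ by induction.
\end{proof}

\subsection{The rank 2 case}

\begin{proof}[Proof of Lemma~\ref{seed}]
Let $J=\{i,j\}$. It suffices to treat $w\in W_J$ and to find $y\in\Ucal_J$ with
$F_y=x_n^e$ which satisfies the hypothesis of Lemma~\ref{transport}(b) for $v=w$
and for $v=ws_j$. Indeed, a general word ending in $s_i$ has the form $uw$, where
$w\in W_J$ and $u$ does not end in a letter from $J$. Lemma~\ref{transport} gives
$y_u\in\Kcal(uw)\cap\Kcal(uws_j)$ and $g_u(x)^{-1}y_ug_u(x)=y$ for all $x$. So
the function of $y_u$ is the $e$th power of the last coordinate.

Let then $w=w's_i\in W_J$. Write $J=\{t,t'\}$, where $s_t$ is the first letter of
$w$. Let $\beta_1,\dots,\beta_{n+1}$ be the roots of $ws_j$, and put
$\beta_0=-\alpha_{t'}$. Then
\[
\beta_{b+1}=\mu_b\beta_b-\beta_{b-1},\qquad
\mu_b\in\{m_{ij},m_{ji}\},\quad\mu_n=m_{ij}.
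\]
The integers $\nu_b=n_t(\beta_b)$ begin with $0,1$ and are therefore strictly
increasing. Consider the ideal
\[
\Psi=\{\gamma\in\Delta_J^+\mid n_t(\gamma)>\nu_n\}
\]
of $\Delta_J^+$. We first show that all elements of $\Ucal_\Psi$ satisfy the two
hypotheses.

Let $v\in W_J$ with $v\not\ge ws_j$. Then $v$ is an initial segment of $w$ or of
$s_{t'}w$. Its roots are among $\alpha_{t'}$, $\beta_b$ and $s_{t'}\beta_b$ with
$1\le b\le n$, and none of these lies in $\Psi$. So
$v^{-1}\Psi\subseteq\Delta_J^+$. The same applies to $vs_i$. Hence $v^{-1}\Psi$
avoids $\alpha_i$, the only root of $\Delta_J^+$ with $n_j=0$, and
$\Ucal_\Psi\subseteq R_j(\tilde vC)$. If $v\not\ge w$, then
$vs_j\not\ge ws_j$, and we get $\Ucal_\Psi\subseteq R_i(\tilde vC)$ in the same
way. The group $\Ucal_J$ normalizes $\Ucal_\Psi$ and is transitive on the cell of
$v$, so these inclusions hold at every chamber of that cell.

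It remains to find $y\in\Ucal_\Psi$ with $F_y=x_n^e$. Put $a=m_{ij}-e\ge2$ and
\[
\xi=\Ad(\tilde w')(\ad e_i)^{(a)}e_j .
\]
Its degree is $\gamma=a\beta_n-\beta_{n-1}$. Since
$n_t(\gamma)\ge2\nu_n-\nu_{n-1}>\nu_n$, the element $y(c)=[\exp](c\xi)$ lies in
$\Ucal_\Psi$. Write
\[
g_w(x)=\omega(x)\tilde w,\qquad
\omega(x)=\chi_{\beta_1}(\pm x_1)\cdots\chi_{\beta_n}(\pm x_n).
\]
By (M3), the component of degree $\beta_{n+1}=w\alpha_j$ in
$\omega(x)^{-1}y(c)\omega(x)$ is $F_{y(c)}(x)\Ad(\tilde w)e_j$. The term
$c^b\xi^{[b]}$ contributes to it only if
$b\,n_t(\gamma)\le\nu_{n+1}\le m_{ij}\nu_n$, which forces $b<p$. So $F_{y(c)}$ is
a polynomial in $c$ of degree less than $p$. Its linear coefficient $F$ is an
$\F_p$-linear combination of its values at $c\in\F_p$. Hence $F=F_y$ for some
$y\in\Ucal_\Psi$.

The function $F$ is read off from the component of degree
$\beta_{n+1}=\gamma+e\beta_n$ in $\Ad(\omega(x)^{-1})\xi$. For $1\le b<n$, the
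root $w'^{-1}\beta_b$ is negative and differs from $-\alpha_i$, so its
coefficient $n_j$ is negative. On the other hand $w'^{-1}\beta_n=\alpha_i$. Thus
no $\beta_b$ with $b<n$ can occur when $e\beta_n$ is written as a sum of the roots
$\beta_1,\dots,\beta_n$. Only the last factor of $\omega(x)$ contributes, and
\[
(\ad e_i)^{(e)}(\ad e_i)^{(a)}e_j=\binom{m_{ij}}{e}(\ad e_i)^{(m_{ij})}e_j
=\pm\binom{m_{ij}}{e}\Ad(\tilde s_i)e_j .
\]
So $F=\pm\binom{m_{ij}}{e}x_n^e$. The coefficient is non-zero in $\F_p$ because
$m_{ij}<p$, and a suitable power of $y$ has function $x_n^e$.
\end{proof}

\end{document}
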